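# Weak error expansions for differential equations driven by fractional Brownian motion with Hurst index 1/4 < H < 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Talay–Tubaro expansion for numerical approximations of multidimensional rough differential equations driven by fractional Brownian motion, for every $H\in(1/4,1/2)$. For a general class of one-step schemes with step $h$, the weak error is a polynomial in $h^{4H-1}$, up to a remainder $O(h^{2H})$. All its coefficients are generated by one explicit differential operator. We deduce that $4H-1$ is the exact weak order of the Wong–Zakai, simplified Milstein and modified Euler schemes. We also construct schemes of weak order $2H$, an order that stays above $1/2$ as $H\downarrow1/4$.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst index $H\in(1/4,1/2)$. Let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\mathbb R^m$. We consider

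$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=y_0,\quad t\in[0,T],\tag{1}$$

driven by the canonical geometric rough path over $B$.

We identify vector fields with first-order operators. Write $V(v)=\sum_{i=1}^d v^iV_i$, $V_{ij}=[V_i,V_j]$, and $\nabla_UW$ for the derivative of $W$ along $U$. The time-one flow of $W$ is $\exp(W)$.

Put $h=T/n\le1$, $t_k=kh$ and $\Delta_k=B_{t_{k+1}}-B_{t_k}$. The three standard schemes are:

- **Wong–Zakai:** $y_{k+1}=\exp\big(hV_0+V(\Delta_k)\big)(y_k)$.
- **Simplified Milstein:** $y_{k+1}=y_k+\big(hV_0+V(\Delta_k)+\frac12\nabla_{V(\Delta_k)}V(\Delta_k)\big)(y_k)$.
- **Modified Euler:** $y_{k+1}=y_k+\big(hV_0+V(\Delta_k)+\frac12h^{2H}\sum_i\nabla_{V_i}V_i\big)(y_k)$.

We study the weak error $\mathbb Ef(y_n)-\mathbb Ef(Y_T)$.

### 1.1 Previous results

For Brownian motion, Talay and Tubaro [TT] expanded the weak error using the Markov property. For $H>1/2$, Hu, Liu and Nualart [HLN] proved that the modified Euler scheme has exact weak order one.

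For $H<1/2$, the best weak estimates I know for equation (1) are the following.

- **$1/3<H<1/2$.** León, Liu and Tindel [LLT] proved the bound $O(h^{4H-1-\delta})$, for every $\delta>0$, for the modified Euler scheme with $C_b^4$ data. They state their belief that this rate is optimal for a generic test function.
- **$1/4<H\le1/3$.** The best bound is $O(h^{2H-1/2-\delta})$. It is inherited from the strong estimates of Bayer, Friz, Riedel and Schoenmakers [BFRS] for the Wong–Zakai and step-3 schemes. They note that standard weak error techniques fail, and use the strong rate as a substitute.

Strong and pathwise errors are also studied in [DNT, FR14, Nag, Hua]. Asymptotic error distributions for $H>1/3$ are treated in [LT19, AN].

There is recent related work on expected signatures. Hager and Pelizzari [HP] obtain the sharp weak rate $2H$ for time-augmented one-dimensional fBm. Huber [Hub] studies weak and strong discretisation errors for Gaussian signatures, including the rough regime. No priority is claimed here for statements about signature coordinates.

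### 1.2 Results

Set $\varepsilon=h^H$ and $x_k=\Delta_k/\varepsilon$. An *operator* means a linear differential operator with $C_b^\infty$ coefficients and no zeroth-order term. A *test function* is a smooth function whose derivatives of every order $\ge1$ are bounded.

**Definition 1.** A *consistent scheme* is a recursion
$$y_{k+1}=\Psi(y_k;\varepsilon\xi_k,\varepsilon^2,h)$$
with the following properties.

1. $(\xi_k)_{k\in\mathbb Z}$ is a centred stationary Gaussian sequence in $\mathbb R^{d'}$ whose law does not depend on $n$. Its first $d$ coordinates are $x_k$, and $|\mathbb E\xi_0^\alpha\xi_l^\beta|\le C(1+|l|)^{2H-2}$.
2. $\Psi(y;v,a,b)$ is smooth on $\mathbb R^m\times\mathbb R^{d'}\times[0,1]^2$, and $\Psi(y;0,0,0)=y$. The function $\Psi-y$ and each of its partial derivatives has a bound of the form $Ce^{C|v|}$.
3. We have $\partial_b\Psi(y;0,0,0)=V_0(y)$. For fixed $\xi=(x,\dots)$,
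$$\Psi(y;\varepsilon\xi,\varepsilon^2,0)=y+\varepsilon V(x)(y)+\varepsilon^2Q(y,\xi)+O(\varepsilon^3),$$
where $\mathbb EQ(\cdot,\xi_0)=\frac12\sum_i\nabla_{V_i}V_i$.

The three schemes above are consistent, with $\xi_k=x_k$. So are the higher simplified Taylor schemes and the explicit Runge–Kutta methods of classical order at least two.

Let $R(u)=\frac12|u|^{2H}$, $p_l=R(l+1)-R(l)$ and $\rho_l=p_l-p_{l-1}=\mathbb E[x_0^1x_l^1]$. Define

$$\vartheta=\sum_{l\in\mathbb Z}\rho_l^2,\qquad \omega=\sum_{l\ge0}\int_l^{l+1}(R'(u)-p_l)^2\,du,\qquad \kappa=\frac\vartheta8+\omega,\qquad \mathcal L=\sum_{1\le i<j\le d}V_{ij}^2 .$$

The three constants are finite and positive. Let $\Phi_{s,t}$ be the flow of (1), and put $P_{s,t}g=g\circ\Phi_{s,t}$. These random maps satisfy $P_{s,t}=P_{s,u}P_{u,t}$.

**Theorem 2.** Fix a consistent scheme and an integer $J$ with $(J+1)(4H-1)\ge2H$. Let $\mathcal A=\mathcal G-\kappa\mathcal L$, where the operator $\mathcal G$ is given explicitly by (8) below.

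(i) For every test function $f$,
$$\mathbb Ef(y_n)-\mathbb Ef(Y_T)=\sum_{j=1}^J\mathsf c_j(f)\,h^{j(4H-1)}+O(h^{2H}),\tag{2}$$
where
$$\mathsf c_j(f)=\int_{0<s_1<\dots<s_j<T}\mathbb E\big[(P_{0,s_1}\mathcal AP_{s_1,s_2}\cdots\mathcal AP_{s_j,T}f)(y_0)\big]\,ds .$$

(ii) Put $M_{ij}=\frac12(\nabla_{V_i}V_j+\nabla_{V_j}V_i)$. There are vector fields $U,U'$ such that
$$\mathcal A_{\rm WZ}=-\kappa\mathcal L,\qquad \mathcal A_{\rm Milstein}=-\kappa\mathcal L+U,\qquad \mathcal A_{\rm Euler}=\frac\vartheta4\sum_{i,j}M_{ij}^2-\kappa\mathcal L+U'.$$

(iii) For every $q<\infty$, $\|y_n-Y_T\|_{L^q}=O(h^{2H-1/2})$.

**Corollary 3 (the order $4H-1$ is exact).** In each of the following cases, $n^{4H-1}(\mathbb Ef(y_n)-\mathbb Ef(Y_T))$ has a nonzero limit for an open dense set of $f\in C_b^\infty$.

(a) Some coefficient of $\mathcal A$ is nonzero at $y_0$, and $T$ is small enough. For Wong–Zakai and Milstein, the condition on $\mathcal A$ holds whenever some $V_{ij}(y_0)\ne0$. For modified Euler, it holds whenever $(V_i(y_0),DV_i(y_0))_{1\le i\le d}$ lies outside a proper algebraic set.

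(b) The scheme is any of the three above, $T$ and $y_0$ are arbitrary, $d=m=2$, $V_0=0$, $V_1=\partial_1$ and $V_2=\sin(y^{(1)})\,\partial_2$.

**Corollary 4 (weak order $2H$).**

(a) Let $\zeta_k,\zeta_k'$ be independent standard Gaussian vectors in $\mathbb R^d$, independent of $B$. Put
$$\varphi_k=\exp\big(\tfrac12(hV_0+V(\Delta_k))\big),\qquad Z_k=\sqrt\kappa\,h^{2H}\,[V(\zeta_k),V(\zeta_k')].$$
Then the scheme
$$y_{k+1}=\varphi_k\circ\big(\mathrm{id}+Z_k+\tfrac12\nabla_{Z_k}Z_k\big)\circ\varphi_k\,(y_k)$$
has weak error $O(h^{2H})$. This remains true if $\varphi_k$ is replaced by one step of an explicit fourth-order Runge–Kutta method.

(b) For any consistent scheme, a linear combination of the expectations computed with $n,2n,\dots,2^Jn$ steps approximates $\mathbb Ef(Y_T)$ within $O(h^{2H})$. The weights depend only on $H$ and $J$.

**What is new.** To my knowledge, the expansion (2) and both corollaries are new for every $H\in(1/4,1/2)$. For smooth data, they remove the loss $\delta$ in [LLT] and prove the optimality expected there, in the sense of Corollary 3. They also extend the rate to $H\le1/3$, where it is twice the previous one. Corollary 4 improves the best known weak order on the whole range. Part (iii) is a by-product; it includes convergence of the multidimensional modified Euler scheme for $1/4<H\le1/3$. Unlike [LLT], we assume infinitely many bounded derivatives.

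The remainder in (2) cannot be improved for the whole class. For $dY=dB$ in dimension one, the scheme $\Psi=y+(1+a)v$ has $\mathcal A=0$ and gives $y_n=y_0+(1+h^{2H})B_T$.

### 1.3 Method

We study the error through weighted sums, as in Liu and Wang's work on power variations [LW], which builds on [LT20]. They expand each increment beyond first order and obtain a mixture of weighted sums of Hermite ranks two, one and zero. Although these sums have different nominal sizes, they all contribute at the same order, through the second, first and zeroth derivatives of their weights.

A similar decomposition holds for the one-step defect of a scheme. The three ranks produce the first three terms of (8). Since we need expectations of iterated sums, we evaluate them by Gaussian integration by parts, as was done for weighted variations in [NNT].

We first compare an arbitrary scheme with Wong–Zakai on the same grid. We then compare Wong–Zakai on successive dyadic grids and sum the differences. All the Gaussian calculus is therefore finite-dimensional, and no stability estimate for the scheme itself is needed.

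Throughout, put $\lambda=h^{4H-1}$ and $\tau=h^{1-2H}$. Then

$$\varepsilon^4=\lambda h,\qquad h=\varepsilon^2\tau,\qquad \varepsilon^2\le\tau,\qquad \lambda\tau=h^{2H}.\tag{3}$$

Constants never depend on $n$.

## 2. The Wong–Zakai flow

Let $B^n$ be the piecewise linear interpolation of $B$ on the grid. Let $\Phi^n_{s,t}$ be the flow it drives, and put $P^n_{s,t}g=g\circ\Phi^n_{s,t}$ and $Y^n_T=\Phi^n_{0,T}(y_0)$.

Write $\|g\|_r$ for the $C_b^r$ norm, and $|g|_r$ for the same expression without the zeroth-order term. The symbol $\Lambda$ denotes a nonnegative random variable that may change from line to line. Each of its moments is bounded uniformly in $n$ and in the time parameters.

We use three published facts, with $p>1/H$ sufficiently close to $1/H$.

**(F1)** [FV, Chapters 10–12] Let $\Phi$ be the flow along $C_b^\infty$ vector fields, driven on $[s,t]$ by time and a geometric $p$-rough path $\mathbf X$. Then $\|\Phi-\mathrm{id}\|_r$ is bounded in terms of $r$, $p$, the vector fields, and upper bounds for $t-s$ and $\|\mathbf X\|_{p\text{-var};[s,t]}$. The flow and its derivatives depend continuously on $\mathbf X$, locally uniformly in space.

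**(F2)** [CQ; FV, Chapter 15] The lifts $\mathbf B^n$ converge in probability in $p$-variation to the lift of $B$. Moreover $\|\mathbf B^n\|_{p\text{-var};[0,T]}\le\Lambda$, for the homogeneous norm.

**(F3)** [CLL; FR13, Section 3] There is a constant $C_0$ such that $[0,T]$ can be divided into a random number $\mathcal N_n$ of intervals, on each of which $\|\mathbf B^n\|_{p\text{-var}}\le C_0$, and $\sup_n\mathbb Ee^{c\mathcal N_n}<\infty$ for every $c$.

We explain the uniformity in (F3). Choose $q\in(1/(H+\frac12),2)$ with $1/p+1/q>1$. The estimate of [FR13] gives a Weibull tail with shape $2/q>1$. It depends on the process through only two quantities. The first is a lower bound for the probability of a large $p$-variation ball, which is uniform by (F2). The second is the norm of the embedding of the Cameron–Martin space into paths of finite $q$-variation. This is uniform because the Cameron–Martin unit ball of $B^n$ consists of the interpolations of that of $B$, and interpolation does not increase $q$-variation.

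**Lemma 5.** For every $r$ and $s\le t$, we have $\|\Phi^n_{s,t}-\mathrm{id}\|_r\le\Lambda$. For every test function $g$,
$$\|P^n_{s,t}g-g\|_r\le\Lambda|t-s|^H|g|_{r+1},$$
$$\|P^n_{s,t}g-g-V(B^n_t-B^n_s)g\|_r\le\Lambda|t-s|^{2H}|g|_{r+2}.$$

*Proof.* By (F1) and (F3), $\Phi^n_{s,t}$ is a composition of at most $\mathcal N_n$ maps, each at bounded $C_b^r$ distance from the identity. The chain rule and induction on $r$ give $\|\Phi^n_{s,t}-\mathrm{id}\|_r\le C_r^{\mathcal N_n}$. This proves the first bound.

Put $\theta=\|\mathbf B^n\|_{p\text{-var};[s,t]}+|t-s|^{1/2}$. We claim that $\theta\le\Lambda|t-s|^H$. For grid points this follows from (F2), self-similarity and stationarity of increments. Within a cell it holds because $B^n$ is linear. A general interval splits into at most three such pieces.

Suppose $0<\theta\le1$. Consider on $[s,t]$ the equation
$$dy=\eta\, V(y)\,d(B^n/\theta)+\eta^2V_0(y)\,du/\theta^2 .$$
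Treat $\eta$ as an additional constant coordinate, and cut off the coefficients outside $|\eta|\le2$. By (F1), all derivatives of the flow in $(y,\eta)$ are bounded by constants. At $\eta=0$ the flow is the identity, and its $\eta$-derivative is $V(B^n_t-B^n_s)/\theta$. At $\eta=\theta$ it is $\Phi^n_{s,t}$. Taylor's formula gives
$$\|\Phi^n_{s,t}-\mathrm{id}-V(B^n_t-B^n_s)\|_r\le C\theta^2 .$$
If $\theta>1$, this inequality holds with $\Lambda$ in place of $C$, by the first bound. Taylor's formula for $g$ finishes the proof. ∎

Given operators $A_1,\dots,A_j$ with $j\ge1$, and times $s\le s_1\le\dots\le s_j\le T$, we call
$$F=(P^n_{s,s_1}A_1P^n_{s_1,s_2}\cdots A_jP^n_{s_j,T}f)(y)$$
a *chain*. By Lemma 5, $|F|\le\Lambda$ uniformly in $y$. Derivatives of a chain in $y$ are again chains.

A chain is a smooth function of $x_0,\dots,x_{n-1}$, and its derivatives grow at most exponentially. Variation of constants gives

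$$\frac{\partial F}{\partial x_l^i}=\frac\varepsilon h\int_{[t_l,t_{l+1}]\cap[s,T]}F[V_i,u]\,du,\tag{4}$$

where $F[V_i,u]$ is the chain with $V_i$ inserted at time $u$.

For $s=0$ and $y=y_0$, write
$$\mathbb EF=\langle A_1(s_1)\cdots A_j(s_j)\rangle_n .$$
If the times are not ordered, we first sort the factors by time, keeping the written order for ties. The empty bracket is $\mathbb Ef(Y^n_T)$. By (F1), (F2) and uniform integrability, each bracket converges as $n\to\infty$ to the bracket $\langle\cdots\rangle_\infty$ formed with the true flow.

Taking expectations doubles the time regularity of a chain.

**Lemma 6.** On the closed simplex $0\le s_1\le\dots\le s_j\le T$, the function $\langle A_1(s_1)\cdots A_j(s_j)\rangle_n$ is $2H$-Hölder continuous, uniformly in $n$.

*Proof.* Two points of the simplex can be joined through their coordinatewise maximum by moving one coordinate at a time within the simplex. So it suffices to move one operator $A$ from $s$ to $s'>s$ without crossing another.

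Put $X=B^n_{s'}-B^n_s$. By Lemma 5,
$$(P^n_{s,s'}A-AP^n_{s,s'})g=\sum_iX^i[V_i,A]P^n_{s,s'}g+\mathrm{Rem},$$
where $\|\mathrm{Rem}\|_r\le\Lambda|s'-s|^{2H}|g|_{r'}$ for some $r'$. The bracket therefore changes by $\sum_i\mathbb E[X^iF_i]+O(|s'-s|^{2H})$, where the $F_i$ are chains. Gaussian integration by parts and (4) give
$$|\mathbb E[X^iF_i]|\le C\sum_l|\mathbb E[X^i\Delta_l^i]| .$$

If $s,s'$ are grid points, the sum is at most the total variation of $u\mapsto R(u-s)-R(u-s')$, which equals $2|s'-s|^{2H}$. If they lie in one cell, the sum is at most $2h^{2H}|s'-s|/h\le2|s'-s|^{2H}$. Splitting into three pieces covers the general case. ∎

## 3. The one-step defect and its weighted sums

### 3.1 Expansion of the defect

Fix a consistent scheme. Let $\varphi=\exp(\frac12(bV_0+V(v)))$, where $V(v)$ uses the first $d$ coordinates of $v$. Define
$$\chi=\varphi^{-1}\circ\Psi\circ\varphi^{-1}.$$
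By Gronwall's lemma, $\chi$ satisfies property 2 of Definition 1. By property 3, $\partial_b\chi(y;0,0,0)=0$ and

$$g\big(\chi(\cdot\,;\varepsilon\xi,\varepsilon^2,0)\big)=g+\varepsilon^2K_2(\xi)g+\varepsilon^3K_3(\xi)g+\varepsilon^4K_4(\xi)g+O(\varepsilon^5).\tag{5}$$

Here $K_w$ is a polynomial in $\xi$ with operator coefficients. It has degree at most $w$ and the same parity as $w$. The vector field $K_2=Q-\frac12\nabla_{V(x)}V(x)$ has mean zero, so it belongs to the second Wiener chaos.

Put $\bar t_k=t_k+h/2$, and define
$$S_kg=g\circ\Psi(\cdot\,;\varepsilon\xi_k,\varepsilon^2,h),\qquad E_k=S_k-P^n_{t_k,t_{k+1}} .$$
Thus $f(y_n)=(S_0\cdots S_{n-1}f)(y_0)$.

Expand $g\circ\chi$ in $(v,a,b)$ with a remainder of arbitrary order $N\ge5$. Substitute $(v,a,b)=(\varepsilon\xi_k,\varepsilon^2,\varepsilon^2\tau)$, and express the polynomials in $\xi_k$ through Wick monomials. This gives

$$E_k=P^n_{t_k,\bar t_k}\Big(\sum_\sigma\varepsilon^{w_\sigma}\tau^{b_\sigma}W_\sigma(\xi_k)A_\sigma+\mathcal R_k\Big)P^n_{\bar t_k,t_{k+1}},\qquad \|\mathcal R_kg\|_r\le\Lambda\varepsilon^N|g|_{r+N}.\tag{6}$$

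The sum runs over finitely many *types* $\sigma$. Each $A_\sigma$ is a deterministic operator independent of $n$, each $W_\sigma$ is a Wick monomial of degree $e_\sigma$, and $b_\sigma\ge0$ is an integer.

A monomial $v^\beta a^ib^j$ produces terms with $w=|\beta|+2i+2j$ and $e\equiv|\beta|\pmod 2$. Consistency removes the terms with $w=1$ and those with $(w,e)=(2,0)$. Hence

$$w_\sigma\ge2,\qquad w_\sigma+e_\sigma\ \text{is even and at least }4.\tag{7}$$

### 3.2 The operator $\mathcal G$

Let $\mu^{\alpha i}$ be the finite signed measure on $\mathbb R$ with density $\mathbb E[\xi_0^\alpha x_l^i]$ on $[l-\frac12,l+\frac12)$. Let $\mathsf T\{A_1(u_1)\cdots A_j(u_j)\}$ be the product of the operators $A_i$, arranged from left to right by increasing $u_i$. Define a linear map $\ell$ by

$$\ell(\xi^\alpha A)=\sum_i\int\mathsf T\{A(0)V_i(u)\}\,\mu^{\alpha i}(du),$$
$$\ell({:}\xi^\alpha\xi^\beta{:}\,A)=\sum_{i,j}\iint\mathsf T\{A(0)V_i(u)V_j(v)\}\,\mu^{\alpha i}(du)\,\mu^{\beta j}(dv).$$

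Let $K_3^{(1)}$ be the first-chaos component of $K_3$. We set

$$\mathcal G=\ell(K_2)+\ell(K_3^{(1)})+\mathbb EK_4(\xi_0)+\sum_{l\ge1}\mathbb E[K_2(\xi_0)K_2(\xi_l)].\tag{8}$$

### 3.3 Diagrams

Fix types $\sigma_1,\dots,\sigma_j$ and any set $I\subset\{0,\dots,n-1\}^j$. Consider the weighted sum

$$\sum_{\mathbf k\in I}F_{\mathbf k}\prod_{i=1}^j\varepsilon^{w_{\sigma_i}}\tau^{b_{\sigma_i}}W_{\sigma_i}(\xi_{k_i}).\tag{9}$$

Each weight $F_{\mathbf k}$ is a product of a bounded number of chains of bounded length, built from a fixed finite list of operators.

Regard $i$ as a vertex with one leg $(k_i,\alpha)$ for each factor $\xi^\alpha$ of $W_{\sigma_i}$. A *diagram* pairs some of the legs, never two of the same vertex. The remaining legs are *free*.

Gaussian integration by parts expresses $\mathbb E[F_{\mathbf k}\prod_iW_{\sigma_i}(\xi_{k_i})]$ as a sum over diagrams. Each pair contributes its covariance. Each free leg $(k,\alpha)$ acts on $F_{\mathbf k}$, inside the expectation, by
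$$\mathcal D_{k,\alpha}=\sum_{l=0}^{n-1}\sum_i\mathbb E[\xi_k^\alpha x_l^i]\,\frac{\partial}{\partial x_l^i}.$$
This standard formula follows by differentiating in the vectors $z_i$ at zero in the identity
$$\mathbb E\Big[F(x)\prod_ie^{G_i-\frac12\mathbb EG_i^2}\Big]=e^{\sum_{i<i'}\mathbb EG_iG_{i'}}\;\mathbb EF\Big(x+\sum_i\mathbb E[xG_i]\Big),\qquad G_i=z_i\cdot\xi_{k_i}.$$

For a connected component $\mathcal C$ of a diagram, let $|\mathcal C|$ be its number of vertices, and set
$$\deg\mathcal C=\sum_{i\in\mathcal C}w_{\sigma_i}+\#\{\text{free legs of }\mathcal C\},\qquad \mathrm{wt}(\mathcal C)=h^{-1}\varepsilon^{\deg\mathcal C}\prod_{i\in\mathcal C}\tau^{b_{\sigma_i}}.$$
Call $\mathcal C$ *leading* if $\deg\mathcal C=4$ and all its $b_{\sigma_i}$ vanish.

**Lemma 7.**

(a) The contribution of a diagram to the expectation of (9) is $O(\prod_{\mathcal C}\mathrm{wt}(\mathcal C))$.

(b) A leading component has weight $\lambda$. Every other component has weight at most $h^{2H}$. A leading component is either a single vertex coming from $K_2$, $K_3^{(1)}$ or $\mathbb EK_4$, or two $K_2$-vertices joined by two edges.

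(c) For every $q<\infty$, the sum (9) has $L^q$ norm $O(\lambda^{j/2})$.

*Proof.* (a) The covariances are absolutely summable. By (4), the product rule and the bound on chains, each free leg contributes a factor $O(\varepsilon)$. Now take absolute values and enlarge $I$ to all tuples. In each component, keep the covariance factors along a spanning tree and bound the others by constants. The sum over the positions of that component is then $O(n)=O(h^{-1})$.

(b) The number of free legs of $\mathcal C$ has the parity of $\sum_{i\in\mathcal C}e_{\sigma_i}$. By (7), $\deg\mathcal C$ is therefore even, and $\deg\mathcal C\ge\max(4,2|\mathcal C|)$. This gives the list of leading components. By (3), any other component has weight at most $\lambda\max(\varepsilon^2,\tau)=h^{2H}$.

(c) Every component satisfies $\mathrm{wt}(\mathcal C)\le\lambda^{|\mathcal C|/2}$. For one vertex this follows from $\lambda\le1$. For two or more vertices, use
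$$h^{-1}\varepsilon^{2|\mathcal C|}\le(h^{-1}\varepsilon^4)^{|\mathcal C|/2}.$$
For even $q$, the $q$-th power of (9) is again of the form (9), with $jq$ vertices. Part (a) bounds its expectation by $C\lambda^{jq/2}$. ∎

## 4. Comparison with Wong–Zakai on the same grid

Two Wong–Zakai steps of length $h/2$ form one step of a scheme with noise
$$\xi_k=(x_k,z_k),\qquad z_k=\varepsilon^{-1}\big(2B_{\bar t_k}-B_{t_k}-B_{t_{k+1}}\big).$$
We call it the *doubled scheme*. Its consistency is checked in Lemma 10. We write $\mathcal G_*$ for its operator (8).

**Proposition 8.** For every consistent scheme and test function $f$:

(a) $\|f(y_n)-f(Y_T^n)\|_{L^q}=O(\lambda^{1/2})$ for every $q<\infty$.

(b) We have
$$\mathbb Ef(y_n)=\sum_{c=0}^J\frac{\lambda^c}{c!}\int_{[0,T]^c}\langle\mathcal G(u_1)\cdots\mathcal G(u_c)\rangle_n\,du+O(h^{2H}).$$

(c) Let $\mathbf A(\mathbf s)=A_1(s_1)A_2(s_2)\cdots$ be a fixed finite list of operators, placed at ordered times. Uniformly in these times,
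$$\langle\mathbf A(\mathbf s)\rangle_{2n}=\sum_{c=0}^J\frac{\lambda^c}{c!}\int_{[0,T]^c}\langle\mathbf A(\mathbf s)\,\mathcal G_*(u_1)\cdots\mathcal G_*(u_c)\rangle_n\,du+O(h^{2H}).$$

*Proof.* In (c), rounding each $s_i$ down to the grid changes both sides by $O(h^{2H})$. This follows from Lemma 6, because the time ordering on the right changes only for $u$ in a set of measure $O(h)$. So assume that the $s_i$ are grid points.

The left side of (c) is then $\mathbb E(S_0\cdots S_{n-1}f)(y_0)$ for the doubled scheme, with the $A_i$ inserted between the appropriate factors. We prove the three statements together and leave these insertions implicit. There are no insertions in (a) and (b).

**Step 1: expansion in the defects.** Substitute $S_k=P^n_{t_k,t_{k+1}}+E_k$ into $S_l\cdots S_{n-1}$. Let $\Pi_l^j$ be the sum of the terms with exactly $j$ factors $E$.

Fix a large integer $L$. Classify the terms having at least $L$ such factors by the position of the $L$-th one from the right. This gives the exact identity

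$$S_0\cdots S_{n-1}=\sum_{j=0}^{L-1}\Pi_0^j+\sum_{k=0}^{n-1}S_0\cdots S_{k-1}E_k\Pi_{k+1}^{L-1}.\tag{10}$$

Insert (6) into $\Pi^j_lf$, for $1\le j\le L$. The terms containing a remainder $\mathcal R$ contribute $O(n^L\varepsilon^N)$ in every $L^q$, as do their spatial derivatives. Choose $N$ so large that this is $O(h^L)$. The other terms form finitely many sums of the form (9). Lemma 7(c) therefore gives, for every multi-index $\beta$,

$$\sup_{l,y}\|\partial^\beta(\Pi_l^jf)(y)\|_{L^q}\le C\lambda^{j/2},\qquad 1\le j\le L.\tag{11}$$

**Step 2: the last sum in (10).** Put $g_k=\Pi_{k+1}^{L-1}f$. Without insertions, the $k$-th term applied to $f$ at $y_0$ equals
$$g_k(y_{k+1})-g_k\big(\Phi^n_{t_k,t_{k+1}}(y_k)\big).$$
In (c), it is a linear combination of finitely many derivatives of $g_k$ at these same two points. Its coefficients are bounded by $\Lambda$, by Lemma 5 applied with $n$ and with $2n$ steps.

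Both points have $L^q$ norm $O(n)$, by property 2 of Definition 1. They depend on the noise, so we need an estimate that is uniform in space. For $q>m$, Sobolev's inequality on unit balls gives
$$\sup_y\frac{|g(y)|^q}{(1+|y|)^q}\le C\int_{\mathbb R^m}\frac{|g(y)|^q+|\nabla g(y)|^q}{(1+|y|)^q}\,dy .$$
Apply this to $\partial^\beta g_k$, take expectations and use (11). The weighted supremum of $\partial^\beta g_k$ is then $O(\lambda^{(L-1)/2})$ in every $L^q$.

By Hölder's inequality, the last sum in (10) contributes $O(n^2\lambda^{(L-1)/2})$ in every $L^q$. Since $H>1/4$, we may fix $L>2J$ so that this is $O(h^{2H})$. Together with (11), this proves (a).

**Step 3: reduction to leading components.** Expand $\sum_{j<L}\mathbb E(\Pi_0^jf)(y_0)$ in diagrams. The term $j=0$ is the term $c=0$ of the claimed formula.

By Lemma 7, diagrams with a non-leading component contribute $O(h^{2H})$. Diagrams with more than $J$ components contribute $O(\lambda^{J+1})=O(h^{2H})$. There remain the diagrams with $c$ components, all leading, where $1\le c\le J$. All such diagrams occur, because they have at most $2J<L$ vertices.

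By (4), a free leg $(k,\alpha)$ inserts $V_i$ at time $\bar t_k+hu$. The result is summed over $i$ and integrated against $\varepsilon\mu^{\alpha i}(du)$, subject to $\bar t_k+hu\in[0,T]$. Two joined vertices at $k<k+l$, summed over types and pairings, insert $\varepsilon^4\,\mathbb E[K_2(\xi_0)\otimes K_2(\xi_l)]$ at the two times $\bar t_k$ and $\bar t_k+hl$.

Thus each leading component inserts a *pattern* $\pi$ at some position $k$. A pattern is a list of at most three operators from a fixed finite set, with real offsets, the first offset being $0$. An operator with offset $u$ is placed at time $\bar t_k+hu$. Denote this placement by $\pi[k]$, and let $|\pi|$ be the largest absolute offset.

Summing over the leading components at position $k$ amounts to integrating against $\varepsilon^4\mathsf M(d\pi)$, where $\mathsf M$ is a finite signed measure independent of $n$ and $k$. By definition (8) and the covariance bound,

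$$\int\mathsf T\{\pi\}\,\mathsf M(d\pi)=\mathcal G,\qquad |\mathsf M|(|\pi|>u)\le C(1+u)^{2H-1}.\tag{12}$$

A choice of positions $k_1<\dots<k_j$, types and a diagram is the same as an unordered collection of placed components whose vertices occupy distinct cells. Since $\varepsilon^4=\lambda h$, the diagrams with $c$ leading components sum to

$$\frac{\lambda^c}{c!}\int h^c\sum_{k_1,\dots,k_c}{}^{\!\!*}\ \big\langle\mathbf A(\mathbf s)\,\pi_1[k_1]\cdots\pi_c[k_c]\big\rangle_n\ \mathsf M(d\pi_1)\cdots\mathsf M(d\pi_c).\tag{13}$$

The star requires all times to lie in $[0,T]$ and all vertices to occupy distinct cells.

**Step 4: collapsing the patterns.** Fix $\pi_1,\dots,\pi_c$ and put $\delta=h(1+\max_i|\pi_i|)$. Call $(k_1,\dots,k_c)$ *good* if the times $\bar t_{k_i}$ are more than $2\delta$ away from each other, from $0$ and $T$, and from the times in $\mathbf s$. The number of other tuples is at most $Ch^{-c}\min(\delta,1)$.

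A good tuple satisfies the starred restriction, and the operators of each pattern are consecutive in the time ordering. By Lemma 6, we may move all the operators of $\pi_i$ to any common time $u_i\in[t_{k_i},t_{k_i+1}]$, keeping their order. This costs $O(\delta^{2H})$. Since all brackets are bounded,

$$h^c\sum{}^{*}\langle\cdots\rangle_n=\int_{[0,T]^c}\big\langle\mathbf A(\mathbf s)\,\mathsf T\{\pi_1\}(u_1)\cdots\mathsf T\{\pi_c\}(u_c)\big\rangle_n\,du+O\big(\min(\delta,1)^{2H}\big).$$

By the tail bound in (12), and since $4H-2>-1$, the integral of the error against $|\mathsf M|^{\otimes c}$ is at most
$$Ch^{2H}\Big(1+\int_1^{1/h}u^{4H-2}\,du\Big)\le Ch^{1-2H}=C\tau .$$
By the first identity in (12), expression (13) therefore equals the $c$-th term of the claimed formula, up to $O(\lambda^c\tau)=O(h^{2H})$. This proves (b) and (c). ∎

## 5. Computing the operators

Let $\mu$ be the measure with density $\rho_l$ on $[l-\frac12,l+\frac12)$. It is symmetric, and it has total mass zero because $p_l\to0$ as $|l|\to\infty$. Hence

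$$\mu((-\infty,0))=\mu((0,\infty))=0.\tag{14}$$

In particular, $\ell(x^iA)=0$. Also $\ell({:}x^ix^j{:}A)=0$. Indeed, each of the six orderings of $0,u,v$ has $\mu\otimes\mu$-measure equal to a product of two masses in (14), or half of such a product.

**Lemma 9.** If $\xi_k=x_k$, then $\mathcal G=\frac\vartheta2\,\mathbb E[K_2^2]+U$, where $U=\mathbb E[K_4-\frac12K_2^2]$ is a vector field.

*Proof.* The first two terms of (8) vanish, as just observed. Since $K_2$ lies in the second chaos, $\mathbb E[K_2(x_0)K_2(x_l)]=\rho_l^2\,\mathbb E[K_2^2]$. This gives the formula. By Taylor's formula in (5), the operators $K_4$ and $\frac12K_2^2$ have order at most two and the same second-order part. ∎

**Lemma 10.** The doubled scheme is consistent, and $\mathcal G_*=(1-2^{1-4H})\,\kappa\,\mathcal L$.

*Proof.* **Covariances.** Put
$$g_l=p_l+p_{l-1},\qquad \tilde p_l=R(l+\tfrac12)-R(l-\tfrac12),\qquad \eta_l=R(l+\tfrac12)+R(l-\tfrac12)-2R(l).$$
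The covariance of fBm gives
$$\nu_l:=\mathbb E[z_0^1x_l^1]=g_l-2\tilde p_l,\qquad \gamma_l:=\mathbb E[z_0^1z_l^1]=4\eta_l-\rho_l .$$
These are third and fourth finite differences of $R$, so property 1 of Definition 1 holds. The sequence $\nu_l$ is odd, so $x_0$ and $z_0$ are independent. Property 2 follows from Gronwall's lemma.

**The local expansion.** Write $X=V(x)$ and $Z=V(z)$. By the Baker–Campbell–Hausdorff formula, the formal series in (5) is
$$e^{-\varepsilon X/2}\,e^{\varepsilon(X+Z)/2}\,e^{\varepsilon(X-Z)/2}\,e^{-\varepsilon X/2}=e^{\varepsilon^2\Omega_2+\varepsilon^3\Omega_3+\varepsilon^4\Omega_4+\cdots}.$$
Here $\Omega_2=\frac14[Z,X]$, $\Omega_3=\frac1{24}[Z,[Z,X]]$, and $\Omega_4$ is a homogeneous Lie polynomial of degree four in $X,Z$. Thus
$$K_2=\Omega_2,\qquad K_3=\Omega_3,\qquad K_4=\Omega_4+\tfrac12\Omega_2^2 .$$
Since $\mathbb EK_2=0$ and $\partial_b\Psi(\cdot\,;0,0,0)=V_0$, the scheme is consistent.

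The first-chaos part of $\Omega_3$ is linear in $x$. Hence $\ell(K_3^{(1)})=0$.

By Wick's formula, $\mathbb E\Omega_4$ is a multiple of $\sum_{i,j}[V_i,[V_j,V_{ij}]]$. The Jacobi identity gives
$$[V_i,[V_j,V_{ij}]]=[V_j,[V_i,V_{ij}]]=-[V_j,[V_i,V_{ji}]].$$
The sum therefore equals its own negative, so $\mathbb E\Omega_4=0$.

Since $K_2=\frac14\sum_{i,j}z^ix^jV_{ij}$, Wick's formula also gives
$$\mathbb E[K_2(\xi_0)K_2(\xi_l)]=\tfrac18(\gamma_l\rho_l+\nu_l^2)\,\mathcal L .$$
So the last two terms of (8) sum to $\frac1{16}\sum_{l\in\mathbb Z}(\gamma_l\rho_l+\nu_l^2)\,\mathcal L$.

Let $\nu$ be the measure with density $\nu_l$ on $[l-\frac12,l+\frac12)$. Then
$$\ell(K_2)=\frac14\sum_{i,j}\iint\mathsf T\{V_{ij}(0)V_i(u)V_j(v)\}\,\nu(du)\,\mu(dv).$$
By (14), every quadrant has $\nu\otimes\mu$-measure zero. The quadrants with $uv<0$ therefore contribute nothing. In each of the other two quadrants, the regions $u<v$ and $u>v$ have opposite masses, which produces the commutator $[V_i,V_j]$. Consequently
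$$\ell(K_2)=\tfrac12\,(\nu\otimes\mu)\{u<v\}\,\mathcal L=-\tfrac14\sum_l\nu_lg_l\,\mathcal L,$$
where we used $\sum_{j>l}\rho_j+\frac12\rho_l=-\frac12g_l$. Altogether,

$$\mathcal G_*=\frac{\Sigma}{16}\,\mathcal L,\qquad \Sigma=\sum_{l\in\mathbb Z}\big(\gamma_l\rho_l+\nu_l^2-4\nu_lg_l\big).$$

**Evaluation of $\Sigma$.** Below, sums run over $|l|\le M$, and $\simeq$ means equality up to $o(1)$ as $M\to\infty$. All the sequences tend to zero, so shifting an index changes a sum by $o(1)$.

We have $\eta_{l+1}-\eta_l=\tilde p_{l+1}+\tilde p_l-2p_l$. Summation by parts gives
$$\sum\rho_l\eta_l\simeq\sum(2p_l^2-g_l\tilde p_l).$$
Also,
$$\sum(\rho_l^2+g_l^2)\simeq4\sum p_l^2,\qquad \nu_l^2-4\nu_lg_l=4\tilde p_l^{\,2}+4g_l\tilde p_l-3g_l^2 .$$
Combining these identities yields
$$\Sigma\simeq\sum\big(4p_l^2+4\tilde p_l^{\,2}-2g_l^2\big).$$

Put $G(M)=\sum_{|l|\le M}g_l^2$. By homogeneity of $R$, we have $p_l=2^{-2H}g_{2l+1}$ and $\tilde p_l=2^{-2H}g_{2l}$. Hence
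$$\Sigma\simeq2^{2-4H}G(2M)-2G(M).$$
By the definitions of $\omega$ and $\kappa$,
$$G(M)\simeq8\sum_{l=0}^{M-1}p_l^2-\vartheta\simeq8\int_0^MR'(u)^2\,du-8\kappa=\frac{8H^2}{4H-1}M^{4H-1}-8\kappa .$$
The powers of $M$ cancel, leaving $\Sigma=16(1-2^{1-4H})\kappa$. ∎

## 6. Proofs of the main results

### Proof of Theorem 2

(i) For a grid with $N$ steps, write $h_N=T/N$ and $\lambda_N=h_N^{4H-1}$. For $A$ in the span of $\mathcal G$ and $\mathcal G_*$, define
$$\mathcal Z_N(A)=\sum_{j=0}^J\frac1{j!}\int_{[0,T]^j}\langle A(s_1)\cdots A(s_j)\rangle_N\,ds .$$
This is a polynomial on a space of dimension at most two. By dominated convergence, its coefficients converge to those of $\mathcal Z_\infty$. Proposition 8(b) states that
$$\mathbb Ef(y_n)=\mathcal Z_n(\lambda\mathcal G)+O(h^{2H}).$$

Let $N\ge n$ and $A=O(\lambda)$. Apply Proposition 8(c), using multilinearity, to each term of $\mathcal Z_{2N}(A)$. We obtain terms with $j$ factors $A$ and $c$ factors $\lambda_N\mathcal G_*$, with coefficient $1/(j!\,c!)$, for $j,c\le J$.

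By the binomial theorem, the terms with $j+c\le J$ sum to $\mathcal Z_N(A+\lambda_N\mathcal G_*)$. The other terms have $c\ge1$ and are $O(\lambda_N\lambda^J)$. Thus

$$\mathcal Z_{2N}(A)=\mathcal Z_N(A+\lambda_N\mathcal G_*)+O\big(h_N^{2H}+\lambda_N\lambda^J\big).\tag{15}$$

Define $A^{(0)}=\lambda\mathcal G$ and $A^{(i+1)}=A^{(i)}-\lambda_{2^in}\mathcal G_*$. Since $\lambda_{2^in}=2^{i(1-4H)}\lambda$, we have $A^{(i)}=O(\lambda)$ uniformly in $i$. By Lemma 10,
$$A^{(i)}\longrightarrow\lambda\Big(\mathcal G-\frac{\mathcal G_*}{1-2^{1-4H}}\Big)=\lambda\mathcal A .$$

Apply (15) with $N=2^in$ and $A=A^{(i+1)}$, and sum over $i\ge0$. The errors form geometric series, so
$$\mathcal Z_n(\lambda\mathcal G)=\mathcal Z_\infty(\lambda\mathcal A)+O(h^{2H}+\lambda^{J+1}).$$
Since $\lambda^{J+1}\le h^{2H}$, this is (2).

(ii) For Wong–Zakai, $\chi=\mathrm{id}$, so $\mathcal G=0$. For Milstein, $K_2=0$. For modified Euler,
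$$K_2=-\frac12\sum_{i,j}{:}x^ix^j{:}\,M_{ij},\qquad \mathbb E[K_2^2]=\frac12\sum_{i,j}M_{ij}^2 .$$
Lemma 9 gives the stated formulas.

(iii) Apply Proposition 8(a) to the coordinate functions. For the given scheme it yields $\|y_n-Y^n_T\|_{L^q}=O(\lambda^{1/2})$. For the doubled scheme it yields $\|Y^{2N}_T-Y^N_T\|_{L^q}=O(\lambda_N^{1/2})$. Sum over $N=2^in$ and use $Y_T^N\to Y_T$ in probability. ∎

### Proof of Corollary 3

Since $2H>4H-1$, the limit equals $T^{4H-1}\mathsf c_1(f)$. The functional $\mathsf c_1$ is linear and continuous on $C_b^\infty$. So it suffices to find one $f$ with $\mathsf c_1(f)\ne0$.

(a) Choose $f$ with $\mathcal Af(y_0)\ne0$. Apply Lemma 5 on the fixed horizon $[0,1]$ and let $n\to\infty$. This gives, for $s\le T\le1$,
$$\mathbb E(P_{0,s}\mathcal AP_{s,T}f)(y_0)=\mathcal Af(y_0)+O(T^H).$$
Hence $\mathsf c_1(f)\neq0$ for all small $T$.

For Wong–Zakai and Milstein, the matrix of second-order coefficients of $\mathcal A$ is $-\kappa\sum_{i<j}V_{ij}\otimes V_{ij}$. It is nonzero wherever some bracket is nonzero. For modified Euler, the matrix is
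$$\frac\vartheta4\sum_{i,j}M_{ij}\otimes M_{ij}-\kappa\sum_{i<j}V_{ij}\otimes V_{ij}.$$
At $y_0$ this is a polynomial in $(V_i(y_0),DV_i(y_0))_i$. It is not the zero polynomial: take $V_i=0$ for $i\ge2$ and $\nabla_{V_1}V_1(y_0)\ne0$.

(b) Here $V_{12}=\cos(y^{(1)})\,\partial_2$, $M_{12}=M_{21}=\frac12V_{12}$ and $M_{11}=M_{22}=0$.

For each of the three schemes, $\chi-\mathrm{id}$ points in the second coordinate direction, does not depend on $y^{(2)}$, and is linear in the second component of $x$. The vector field $U$ of Lemma 9 is thus the mean of an odd function of that component, so it vanishes. Therefore $\mathcal A=-c\,V_{12}^2$, with $c=\kappa$ for Wong–Zakai and Milstein, and $c=\kappa-\vartheta/8=\omega$ for modified Euler. In all three cases $c>0$.

Take $f(y)=\cos(\delta y^{(2)})$. The flow commutes with translations of $y^{(2)}$, so
$$\mathsf c_1(f)=c\,\delta^2\,\mathbb E\Big[\cos\big(\delta Y_T^{(2)}\big)\int_0^T\cos^2\big(Y^{(1)}_s\big)\,ds\Big].$$
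By dominated convergence, this is positive for small $\delta>0$. ∎

### Proof of Corollary 4

(a) The scheme is consistent, with $\xi_k=(x_k,\zeta_k,\zeta_k')$ and $\chi=\mathrm{id}+Z_k+\frac12\nabla_{Z_k}Z_k$. Hence
$$K_2=\sqrt\kappa\,[V(\zeta),V(\zeta')],\qquad K_3=0,\qquad K_4=\tfrac12K_2^2 .$$
By independence, only the third term of (8) is nonzero. Thus
$$\mathcal G=\frac\kappa2\sum_{i,j}V_{ij}^2=\kappa\mathcal L .$$
So $\mathcal A=0$, and every $\mathsf c_j$ vanishes. Replacing $\varphi_k$ by an explicit fourth-order Runge–Kutta step preserves consistency and does not change $K_2,K_3,K_4$.

(b) The numbers $2^{-i(4H-1)}$, $0\le i\le J$, are distinct. The Vandermonde system
$$\sum_{i=0}^Ja_i\,2^{-ij(4H-1)}=\mathbf 1_{\{j=0\}},\qquad 0\le j\le J,$$
therefore has a solution. These weights cancel the polynomial part of (2). ∎

Part (a) adapts the classical Brownian device, due to Talay, of replacing Lévy areas by simple auxiliary random variables (see the discussion in [BFRS]). Part (b) is multi-step Richardson extrapolation [TT, Pa].

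## References

[AN] S. Aida, N. Naganuma, *An interpolation of discrete rough differential equations and its applications to analysis of error distributions*, arXiv:2302.03912.

[BFRS] C. Bayer, P. Friz, S. Riedel, J. Schoenmakers, *From rough path estimates to multilevel Monte Carlo*, SIAM J. Numer. Anal. 54 (2016); arXiv:1305.5779.

[CLL] T. Cass, C. Litterer, T. Lyons, *Integrability and tail estimates for Gaussian rough differential equations*, Ann. Probab. 41 (2013), 3026–3050.

[CQ] L. Coutin, Z. Qian, *Stochastic analysis, rough path analysis and fractional Brownian motions*, Probab. Theory Related Fields 122 (2002).

[DNT] A. Deya, A. Neuenkirch, S. Tindel, *A Milstein-type scheme without Lévy area terms for SDEs driven by fractional Brownian motion*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012).

[FR13] P. Friz, S. Riedel, *Integrability of (non-)linear rough differential equations and integrals*, Stoch. Anal. Appl. 31 (2013); arXiv:1104.0577.

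[FR14] P. Friz, S. Riedel, *Convergence rates for the full Gaussian rough paths*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[HLN] Y. Hu, Y. Liu, D. Nualart, *Rate of convergence and asymptotic error distribution of Euler approximation schemes for fractional diffusions*, Ann. Appl. Probab. 26 (2016), 1147–1207.

[HP] P. Hager, L. Pelizzari, *Expected signatures via partial integration, coordinate change and symmetrization*, arXiv:2607.29534.

[Hua] C. Huang, *Optimal convergence rate of modified Milstein scheme for SDEs with rough fractional diffusions*, arXiv:2103.11544.

[Hub] F. Huber, *Weak and strong discretization errors for signatures of Gaussian processes, and optimal estimation of expected signatures under weak dependence*, arXiv:2611.08588.

[LLT] J. A. León, Y. Liu, S. Tindel, *Euler scheme for SDEs driven by fractional Brownian motions: integrability and convergence in law*, Ann. Appl. Probab. 35 (2025), 1869–1912; arXiv:2307.06759.

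[LT19] Y. Liu, S. Tindel, *First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case*, Ann. Appl. Probab. 29 (2019), 758–826.

[LT20] Y. Liu, S. Tindel, *Discrete rough paths and limit theorems*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020).

[LW] Y. Liu, X. Wang, *Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions*, arXiv preprint, September 2023.

[Nag] N. Naganuma, *Exact convergence rate of the Wong–Zakai approximation to RDEs driven by Gaussian rough paths*, Stochastics 88 (2016), 1041–1059.

[NNT] I. Nourdin, D. Nualart, C. Tudor, *Central and non-central limit theorems for weighted power variations of fractional Brownian motion*, Ann. Inst. H. Poincaré Probab. Statist. 46 (2010).

[Pa] G. Pagès, *Multi-step Richardson–Romberg extrapolation: remarks on variance control and complexity*, arXiv:math/0612523.

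[TT] D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stoch. Anal. Appl. 8 (1990).
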